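# Constant Approximation for Capacitated Minimum-Norm $k$-Clustering with $(1+\epsilon)$-Capacity Violation

Claude

*Autonomous unpublished manuscript*

**Abstract.** In capacitated minimum-norm $k$-clustering, we open $k$ facilities with non-uniform hard capacities and minimize a monotone symmetric norm of the connection distances. Capacitated $k$-means and capacitated ordered $k$-median are special cases. In general metrics, polynomial-time constant approximations with capacity violation at most $1+\epsilon$ were known for two norms, the sum and the maximum.

We obtain such an approximation for every monotone symmetric norm. The algorithm is deterministic, has ratio $O(1/\epsilon^4)$, and runs in time polynomial in the input size and $1/\epsilon$. For $k$-means, all $q$-norms and all ordered norms, it can instead keep the capacities exact and open $(1+\epsilon)k$ facilities.

## 1 Introduction

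An instance of capacitated minimum-norm $k$-clustering (CMN) consists of facilities $F$ with capacities $u_i\in\mathbb Z_{>0}$, a set $C$ of $n$ clients, a metric $d$ on $F\cup C$, an integer $k$, and a monotone symmetric norm $f$ on $\mathbb R^n$, given by an evaluation oracle. A feasible solution opens at most $k$ distinct facilities and assigns each client $j$ to an open facility $\sigma(j)$, so that each $i$ receives at most $u_i$ clients. Its *cost vector* is $(d(j,\sigma(j)))_{j\in C}$, and we minimize $f$ of this vector.

The $q$-norms with $q=1,2,\infty$ give capacitated $k$-median, $k$-means (after squaring) and $k$-center. An *ordered norm* is a sum of the coordinates, sorted in non-increasing order, with non-increasing non-negative weights. It gives capacitated ordered $k$-median.

Without capacities, all these objectives have constant approximations. Byrka, Sornat and Spoerhase [6] and Chakrabarty and Swamy [8] proved this for ordered norms, and Chakrabarty and Swamy [9] extended it to every monotone symmetric norm.

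With capacities, progress has been made one norm at a time. Capacitated $k$-center has constant approximations without any violation [14, 1]. For capacitated $k$-median, the basic LP gives constant ratios with a constant capacity violation [10, 12, 4], but its gap is unbounded for violations below 2. Li [19] introduced a configuration LP and used it to open $(1+\epsilon)k$ facilities with soft capacities. The same LP gave capacity violation $1+\epsilon$ in the work of Byrka, Rybicki and Uniyal [5] for uniform capacities, and of Demirci and Li [17], with ratio $O(1/\epsilon^5)$, for non-uniform ones. Recently, Dai and Li [15] made the running time polynomial in $1/\epsilon$. Their ratios for hard capacities are $O(1/\epsilon^6)$ with capacity violation and $O(1/\epsilon^5)$ with $(1+\epsilon)k$ facilities.

Less is known for other norms. With running time exponential in $k$, there are constant approximations for capacitated $k$-means [13] and for CMN [16]. Cheng, Mo and Ding [11] obtain a constant ratio for capacitated clustering with $(1+\epsilon)k$ centers in low dimension. For general metrics and non-uniform hard capacities, we know of no earlier polynomial-time constant approximation with a $(1+\epsilon)$-violation of either kind, even for $k$-means or ordered $k$-median.

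### 1.1 Our Results

We show that the violation that suffices for $k$-median suffices for every norm. In both theorems we compare with the optimum that violates nothing.

**Theorem 1.1.** *For $\epsilon\in(0,1]$, there is a deterministic $O(1/\epsilon^4)$-approximation for CMN that opens at most $k$ facilities and assigns at most $\lceil(1+\epsilon)u_i\rceil$ clients to each open facility $i$. It runs in time polynomial in the input size and $1/\epsilon$. For the $q$-norm the ratio is $O(1/\epsilon^{1+3/q})$.*

**Theorem 1.2.** *For ordered norms and $q$-norms, the same ratios and running time can be achieved with exact capacities and at most $(1+\epsilon)k$ distinct open facilities.*

The hidden constants are absolute. For the $k$-means objective, both theorems give ratio $O(1/\epsilon^5)$. For $k$-median, they improve the ratios of [17, 15]. The ceiling in Theorem 1.1 comes from making the assignment integral, as in [15]. We do not obtain a constant ratio without violation, and we do not know whether Theorem 1.2 holds for all norms.

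**Our Techniques.** We build on the main idea of Demirci and Li [17]. Configuration constraints give a distribution of local solutions for each isolated region with $O(1/\epsilon)$ fractional facilities. A region either serves almost all of its demand locally or can afford to move all of it. Surplus facilities are then closed, and $\Omega(1/\epsilon)$ nearby facilities absorb each closed load. As in Dai and Li [15], we generate the local constraints by dynamic programming.

Those analyses control a single linear cost. A general norm imposes about $\log n$ budgets, one for each distance scale, and all must hold together. Two new steps avoid losing a factor of $\log n$.

- We describe a local solution by its shortage of capacity at every scale. This function changes only $O(1/\epsilon)$ times, so the choice of local solutions is a rounding problem with small column sums (Lemma 4.3).
- We round fractional facilities around a common point by a threshold rule that is good for all scales at once (Lemma 4.5). It replaces the extreme-point argument of [17].

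**Organization.** Section 2 reduces the problem to meeting a distance profile and states the LP. Section 3 clusters the fractional solution, and Section 4 constructs local solutions. Section 5 combines them and proves both theorems.

## 2 Profiles and the Basic LP

We may assume $u_i\le n$ for all $i$. Fix $\ell=96\lceil1/\epsilon\rceil$.

The *profile* of a vector $p_1\ge\dots\ge p_n\ge0$ is the function $N(t)=|\{j:p_j>t\}|$ for $t\ge0$. A feasible solution *meets* $N$ if, for every $t$, at most $N(t)$ clients are assigned at distance more than $t$.

For an integer $b\ge1$, the vector $(p_{\lceil j/b\rceil})_{j\le n}$ is a sum of $b$ non-negative vectors, each dominated by a permutation of $p$. Hence
$$f\big((p_{\lceil j/b\rceil})_{j\le n}\big)\le b\,f(p).\tag{1}$$
We guess the profile of the optimum in the manner of [9].

**Lemma 2.1.** *In polynomial time we can list vectors $p$ with the following property. Every feasible solution, with cost vector $c$, meets the profile of a listed $p$ such that $f(p)\le5f(c)$ for all monotone symmetric norms $f$.*

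*Proof.* Sort $c$ in non-increasing order and let $M=c_1$. For $2^g\le j<2^{g+1}$, let $p_j$ be the least element of $\{M2^{-z}:z=0,\dots,\lceil\log_2n\rceil\}$ that is at least $c_{2^g}$. Then $c_j\le p_j\le2c_{\lceil j/2\rceil}+M/n$. The constant vector $M/n$ has norm at most $f(M,0,\dots,0)\le f(c)$, so (1) gives $f(p)\le5f(c)$. There are at most $n|F|$ choices of $M$ and $4n^2$ monotone sequences of exponents. ∎

**Moving of Demands.** Each client starts with one divisible unit of demand. A move of demand is *$(a,b)$-cheap* if, for every $t\ge0$, at most $bN(t)$ units travel farther than $at$. An $(a,b)$-cheap move followed by an $(a',b')$-cheap move is $(a+a',b+b')$-cheap, by the triangle inequality. A fractional assignment is a move of all demand to facilities. Most of the paper proves the following statement.

**Theorem 2.2.** *Given $N$, in polynomial time we can either certify that no feasible solution meets $N$, or find two $(O(\ell),O(\ell^3))$-cheap fractional assignments:*

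- *(2.2a) one that uses at most $k$ facilities, with loads at most $(1+50/\ell)u_i$;*
- *(2.2b) one that uses at most $(1+6/\ell)k$ facilities, with loads at most $u_i$.*

The basic LP has the following constraints, for all $i\in F$, $j\in C$ and $t\ge 0$:
$$\sum_iy_i\le k,\quad \sum_ix_{ij}=1,\quad 0\le x_{ij}\le y_i\le1,\quad \sum_jx_{ij}\le u_iy_i,\quad \sum_{i,j:\,d(i,j)>t}x_{ij}\le N(t).$$
Only polynomially many values of $t$ matter.

We use the round-or-cut method [7, 2]. Given a solution $(x,y)$ of this LP, we either construct the two assignments or find an inequality that $(x,y)$ violates and that all solutions meeting $N$ satisfy. The encoding length of the inequality is polynomial in the instance size, independently of $(x,y)$. So the ellipsoid method, in polynomial time, either reaches a point that we can round or proves that no solution meets $N$.

**Notations.** Fix $N$ and $(x,y)$. For $S\subseteq F$, we write $y(S)$ and $u(S)$ for sums over $S$, and $x(S)=\sum_{i\in S,j\in C}x_{ij}$. The distance between two sets is the least distance between their elements.

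**Rounding with Many Budgets.** We use a variant of the Beck–Fiala argument [3] twice.

**Lemma 2.3.** *Let a finite set $E$ be partitioned into blocks, and let $z\in[0,1]^E$ sum to 1 on each block. Let $A$ be a non-negative matrix with columns indexed by $E$ and column sums at most $\Delta>0$, and let $c\in\mathbb Q^E$. In polynomial time we can find $\hat z\in\{0,1\}^E$, with one 1 in each block, such that $c\cdot\hat z\le c\cdot z$ and $A\hat z\le Az+\Delta\mathbf 1$.*

*Proof.* Suppose the set $E'$ of fractional coordinates is non-empty and meets $r$ blocks. Then $\sum_{e\in E'}(1-z_e)=|E'|-r\ge1$. Call row $i$ *live* if $\sum_{e\in E'}A_{ie}(1-z_e)>\Delta$. Over all rows these sums total at most $\Delta(|E'|-r)$, so fewer than $|E'|-r$ rows are live.

Hence some non-zero direction supported on $E'$ preserves all block sums and all live rows. Choose its sign so that $c\cdot z$ does not increase, move until another coordinate is integral, and repeat. A row keeps its initial value until the first time it is not live. From then on it can grow by at most $\Delta$. ∎

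For $g=0,\dots,\lfloor\log_2n\rfloor+1$, let $t_g=\min\{t\ge0:N(t)<2^g\}$. Thus $t_0\ge t_1\ge\cdots$ and $N(t_0)=0$.

**Lemma 2.4.** *Let $\phi,\hat\phi$ be non-negative non-increasing functions with $\phi\le bN$ and $\hat\phi(t_0)=0$. Suppose that for all $g\ge1$,*
$$\hat\phi(t_g)-\hat\phi(t_{g-1})\le\phi(t_g)-\phi(t_{g-1})+b'2^g.$$
*Then $\hat\phi\le(2b+4b')N$.*

*Proof.* If $N(t)=0$, then $t\ge t_0$ and $\hat\phi(t)=0$. Otherwise choose $g$ with $2^{g-1}\le N(t)<2^g$, so that $t\ge t_g$. Summing the inequalities gives $\hat\phi(t)\le\phi(t_g)+b'2^{g+1}\le(b+2b')2^g\le(2b+4b')N(t)$. ∎

## 3 Representatives, Islands, and Groups

We cluster in three levels, following [17]. Facilities are gathered around representatives, representatives form islands, and islands form groups.

### 3.1 Representatives

This level is standard filtering [10]. Let $r_j$ be the least radius with $\sum_{i:d(i,j)\le r_j}x_{ij}\ge1/2$. While clients remain, add a remaining client $v$ with the smallest $r_v$ to a set $R$ of *representatives*. Then delete every remaining $j$ with $d(j,v)\le2r_j$, and set $v(j)=v$ for these clients.

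For a facility $i$, let $v(i)$ be a nearest representative. For $K\subseteq R$, let $U(K)=\{i\in F:v(i)\in K\}$ and $C(K)=\{j\in C:v(j)\in K\}$. The *weight* of $K$ is $W(K)=y(U(K))$. The *span* of a pair $(i,j)\in F\times C$ is $\rho_{ij}=\max\{d(i,j),r_j\}$.

**Lemma 3.1.** *The representatives have the following properties.*

- *(3.1a) Distinct $v,v'\in R$ have $d(v,v')>2\max\{r_v,r_{v'}\}$.*
- *(3.1b) Every representative has weight at least $1/2$.*
- *(3.1c) $d(j,v(j))\le2\rho_{ij}$ and $d(i,v(i))\le d(i,v(j))\le3\rho_{ij}$ for all $i,j$.*
- *(3.1d) Every solution $(x',y')$ of the basic LP has $\sum_{\rho_{ij}>t}x'_{ij}\le3N(t)$ for all $t$.*

*Proof.* The later of $v,v'$ has the larger radius and was not deleted by the earlier one, which gives (3.1a). So all facilities within $r_v$ of $v$ lie in $U(\{v\})$, and $x_{iv}\le y_i$ gives (3.1b). Property (3.1c) follows from $d(j,v(j))\le2r_j$. A client with $r_j>t$ has more than half of its $x$-value at distance more than $t$. There are thus at most $2N(t)$ such clients, which gives (3.1d). ∎

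### 3.2 Islands and the First Move

Islands are a variant of the black components of [19, 17]. Let $H_t$ be the graph on $R$ that joins representatives at distance at most $6t$. By (3.1a), $H_0$ has no edges.

If $y(F)<\ell$, we declare $R$ to be one light island, with $L_R=\infty$ and $B_R=F$. We finish this case in Section 4.1, and elsewhere assume $y(F)\ge\ell$.

For $v\in R$, let $L_v$ be the least $t$ such that the component of $v$ in $H_t$ has weight at least $\ell$. If $L_v=0$, then $\{v\}$ is a *heavy island*. Otherwise, the component of $v$ in $H_t$, for $t$ just below $L_v$, is a *light island*. All members of an island $J$ have the same $L$-value, which we call $L_J$, so the islands partition $R$. Define
$$B_J=\{i\in F:d(i,J)<3L_J\},\qquad Y_J=y(B_J),\qquad w_J=x(B_J).$$
A pair $(i,j)$ with $i\in U(J)$ is an *inner pair* of $J$ if $i\in B_J$ and $j\in C(J)$. Otherwise it is an *outer pair* of $J$.

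**Lemma 3.2.** *Every island $J$ has the following properties.*

- *(3.2a) $d(J,R\setminus J)\ge6L_J$ and $B_J\subseteq U(J)$.*
- *(3.2b) If $J$ is light, then $|J|<2\ell$, $1/2\le Y_J<\ell$ and $w_J>0$.*
- *(3.2c) Every outer pair of $J$ has span at least $L_J$.*

*Proof.* The distance bound holds by definition. If $i\in B_J$, then $d(v(i),J)\le2d(i,J)<6L_J$, so $v(i)\in J$.

A light island has weight below $\ell$, which gives the upper bounds in (3.2b). Its component grows at $t=L_J$, so some $v\in J$ is at distance exactly $6L_J$ from another representative. By (3.1a), $r_v<3L_J$, and therefore $Y_J,w_J\ge1/2$.

Let $(i,j)$ be an outer pair. If $v(j)\notin J$, then $6L_J\le d(v(i),v(j))\le6\rho_{ij}$. Otherwise $i\notin B_J$, and $3L_J\le d(i,v(j))\le3\rho_{ij}$. ∎

**The First Move.** For every pair $(i,j)$, we move $x_{ij}$ units from $j$ to $v(j)$ if the pair is inner, and to $v(i)$ if it is outer. The distance is at most $4\rho_{ij}$, so this move is $(4,3)$-cheap. Each island $J$ now holds exactly the demand that $x$ assigns to $U(J)$. The inner demand at a representative $v$ is at most $|C(\{v\})|$.

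### 3.3 Groups

The weight $W(G)$ of a set $G$ of islands is the sum of their weights.

**Lemma 3.3.** *We can partition the islands into groups, and give each group a hub in $R$ and a parent group (possibly itself) with the same hub, so that the following hold.*

- *(3.3a) Every parent has weight at least $\ell$ and is the parent of at most two groups. In particular, there are at most $2k/\ell$ groups.*
- *(3.3b) A group has at most twice the weight of its parent.*
- *(3.3c) For $J\in G$, all of $J$ is within $60\ell L_J$ of the hub of $G$, and all of $B_J$ is within $63\ell L_J$.*
- *(3.3d) If $J\in G$ and $J'$ is in the parent of $G$, then $L_{J'}\le2L_J$.*

*Proof.* Fix a point $h_J$ in each island $J$. Every island that meets the component of $J$ in $H_{L_J}$ has $L$-value at most $L_J$ and is connected in that graph. Starting from $J$, add adjacent islands one at a time until the weight is at least $\ell$, and call the union $\Gamma_J$. It has fewer than $4\ell$ representatives, so its diameter is at most $24\ell L_J$.

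Scan the islands in non-decreasing order of $L_J$. If an earlier leader $J^*$ has $d(h_J,h_{J^*})\le48\ell L_J$, attach $J$ to it. Otherwise make $J$ a *leader*. All heavy islands become leaders.

The sets $\Gamma_J$ of the leaders are disjoint, since otherwise the later of two leaders would have been attached. Moreover, if $J$ is a leader, every island $J'\subseteq\Gamma_J$ has $L_{J'}\ge L_J/2$. If not, $J'$ or its leader would be an earlier leader within distance $48\ell L_{J'}+24\ell L_J\le48\ell L_J$ of $h_J$.

For each leader $J^*$ we form a sequence of groups with hub $h_{J^*}$. The first group consists of the islands in $\Gamma_{J^*}$ and is its own parent. Next take the islands that are attached to $J^*$ and lie in no leader's $\Gamma$-set. Cut them, in scan order, into consecutive groups, ending a group when its weight reaches $\ell$. The parent of each of these groups is the preceding group.

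Only the last group of a sequence can have weight below $\ell$, and such a group is not a parent. Groups after the first consist of light islands and have weight below $2\ell$. This gives (3.3a) and (3.3b).

An island $J$ in a first group is within $24\ell L_{J^*}\le48\ell L_J$ of the hub. Any other island has diameter at most $12\ell L_J$, so it is within $60\ell L_J$. This gives (3.3c). Finally, the $L$-values in a first group lie in $[L_{J^*}/2,L_{J^*}]$, and the later ones are non-decreasing and at least $L_{J^*}$. This gives (3.3d). ∎

## 4 Constructing Local Solutions

We first obtain a distribution of facility sets for each light island. We then choose one set from each distribution. Last, we handle the fractional facilities that will be collected at the hubs.

### 4.1 Shortage Functions and Configuration Constraints

Fix a light island $J$. For $t<L_J$, it is a union of components $K$ of $H_t$. For such a component, let $B_t(K)=\{i\in F:d(i,K)\le3t\}\subseteq B_J$. These sets are disjoint for fixed $t$, and over all $t$ they form a laminar family.

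For $S\subseteq B_J$, the *shortage* of $K$ at scale $t$ is
$$\max\{0,\ |C(K)|-u(S\cap B_t(K))\}.$$
We call $S$ a *configuration* if each shortage at each scale $t<L_J$ is at most $3N(t)$. Let $D_S(t)$ be the sum of the shortages at scale $t$, and let $D_S(t)=0$ for $t\ge L_J$. As $t$ grows, components merge and gain facilities, so $D_S$ is non-increasing. Its value just below $L_J$ is the *overflow* $o(S)=\max\{0,|C(J)|-u(S)\}$.

**Lemma 4.1.** *All but at most $o(S)$ units of the inner demand of $J$ can be moved to $S$, within the capacities, so that for every $t$ at most $D_S(t)$ units travel farther than $12\ell t$.*

*Proof.* Let $t$ increase through $[0,L_J)$. In each component $K$, match as much unserved demand as possible to free capacity in $S\cap B_t(K)$. A match made at scale $t$ has length at most $6t(|J|-1)+3t\le12\ell t$. By laminarity, the demand in $K$ and the capacity in $B_t(K)$ have so far been matched only to each other. So the demand left in $K$ is at most its shortage. ∎

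Define $T_J(t)=\sum_{j\in C(J)}\sum_{i:\rho_{ij}>t}x_{ij}$. By (3.1d), $\sum_JT_J(t)\le3N(t)$.

**Lemma 4.2.** *In polynomial time we can find either a cut as required in Section 2, or a distribution $\mu_J$ on polynomially many configurations with $\mathbb E|S|\le Y_J$ and $\mathbb E D_S(t)\le T_J(t)$ for all $t$.*

*Proof.* Let $\mathcal T$ consist of $0$ and all values $p_j$, $\rho_{ij}$, $d(v,v')/6$ and $d(i,v)/3$ that are below $L_J$. All the functions involved are constant from one point of $\mathcal T$ up to the next, so it suffices to consider $t\in\mathcal T$. Define
$$Q=\operatorname{conv}\big\{(|S|,(D_S(t))_{t\in\mathcal T}):S\text{ is a configuration}\big\}+\mathbb R_{\ge0}^{1+|\mathcal T|}.$$
With $B_J$, $C(J)$ and the spans held fixed, $z(x,y)=(Y_J,(T_J(t))_{t\in\mathcal T})$ is a linear map with $0/1$ coefficients.

Let $(x',y')$ be an integral solution that meets $N$, and let $S$ be its set of open facilities in $B_J$. By (3.1c), a client of $C(K)$ that is assigned along a pair of span at most $t$ is served in $S\cap B_t(K)$. So the shortage of $K$ is at most the number of clients of $C(K)$ assigned along pairs of larger span. By (3.1d), $S$ is a configuration. Summing over $K$ shows that $z(x',y')\in Q$. In particular, if $Q$ is empty, then no solution meets $N$.

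We can optimize over $Q$ in polynomial time. An objective with a negative coefficient is unbounded below. Any other objective is a multiple of $|S|$ plus a sum of functions of the numbers $u(S\cap B_t(K))$, where we give value $\infty$ to forbidden shortages. The sets $B_t(K)$ are laminar and these numbers are integers in $[0,n|F|]$. So a bottom-up dynamic program, whose state is the open capacity in the current set, finds the best $S$.

We now use the equivalence of optimization and separation [18, Chapter 6]. For a full-dimensional pointed polyhedron whose vertices and extreme rays have polynomial size, a polynomial-time optimization routine yields a polynomial-time algorithm with the following behavior. Given a point, it either returns a violated facet, or writes the point as a convex combination of vertices found by the routine plus a non-negative combination of extreme rays.

Apply this to $Q$ and $z(x,y)$. A violated facet, composed with $z$, is the cut. It has polynomial size because the vertices of $Q$ are integer vectors with entries at most $n+|F|$. A decomposition gives $\mu_J$. ∎

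From now on we assume that $\mu_J$ was found for every light island.

Suppose $y(F)<\ell$. Take $S$ in the support of $\mu_R$ with $|S|\le y(F)\le k$. Then $D_S(t)\le6\ell N(t)$, and $o(S)=0$ because $N$ is eventually zero. All pairs are inner. So the first move and Lemma 4.1 give an assignment that satisfies both parts of Theorem 2.2. We return to the case $y(F)\ge\ell$.

### 4.2 Choosing Configurations for Light Islands

For a light island, let $m_J=\lfloor Y_J\rfloor$ and $\delta_J=m_J+1-Y_J$. Call $J$ *tight* if $\delta_J<Y_J/\ell$, and *loose* otherwise. A loose island can afford to round $Y_J$ down. Among the tight islands, only a few can.

**Lemma 4.3.** *We can find a configuration $S_J$ and an integer $s_J\ge|S_J|$ for every light island so that the following hold.*

- *(4.3a) $s_J=m_J$ if $J$ is loose, and $s_J\in\{m_J,m_J+1\}$ if $J$ is tight. In both cases $s_J\le(1+1/\ell)Y_J$.*
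- *(4.3b) $\sum_{J\text{ tight}}s_J\le\sum_{J\text{ tight}}Y_J$.*
- *(4.3c) A group $G$ has at most $2+\sum_{J\in G\text{ tight}}Y_J/\ell$ tight islands with $s_J=m_J$.*
- *(4.3d) $\sum_JD_{S_J}(t)\le O(\ell)N(t)$ for all $t$.*

*Proof.* We first define a distribution on pairs $(S,s)$ for each light island. By Markov's inequality, under $\mu_J$,
$$\Pr[|S|\le m_J]\ge\frac{\delta_J}{m_J+1},\qquad \Pr[|S|\le m_J+1]\ge\frac1{m_J+2}.$$
If $J$ is loose, let $s=m_J$. If $J$ is tight, let $s=m_J$ with probability $\delta_J$ and $s=m_J+1$ otherwise, so that $\mathbb E s=Y_J$. Then draw $S$ from $\mu_J$ conditioned on $|S|\le s$.

By (3.2b), $m_J+1\le\min\{2Y_J,\ell\}$. Compared with $\mu_J$, the probability of any set grows by a factor of at most $(m_J+1)/\delta_J\le2\ell$ for a loose island. For a tight island the factor is at most $(m_J+1)+(m_J+2)\le2\ell+1$. Therefore
$$\phi(t):=\sum_J\mathbb E D_S(t)\le3(2\ell+1)N(t).$$

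We apply Lemma 2.3 with one block for each light island, whose elements are the pairs $(S,s)$ in the support. The objective coefficient of a pair is $s$ if its island is tight, and $0$ otherwise. There are two kinds of rows.

- For each $g\ge1$, a row with entries $(D_S(t_g)-D_S(t_{g-1}))/2^g$.
- For each group $G$, a row with entry $15\ell$ for the pairs with $s=m_J$ of the tight islands $J\in G$, and $0$ elsewhere.

To bound the column sums, fix $J$ and $S$, and follow the states $(K,S\cap B_t(K))$ as $t$ grows. At most $2|J|-1$ components $K$ ever occur. A component changes its state only when a facility of $S$ enters for the first time. So there are at most $2|J|+|S|\le5\ell$ states.

The function $D_S$ drops only at a scale $\tau$ where some states end, and the drop is at most their total shortage. (All remaining states end at $L_J$.) If $\tau\in(t_g,t_{g-1}]$, then $N<2^g$ just below $\tau$, so each of these shortages is below $3\cdot2^g$. Hence the rows of the first kind contribute at most $15\ell$ to a column, and we may take $\Delta=30\ell$.

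Property (4.3a) holds by construction. The objective gives (4.3b). The group rows give (4.3c), since $\delta_J<Y_J/\ell$ for tight islands. Every configuration has $D_S(t_0)=0$, so the remaining rows and Lemma 2.4 give (4.3d). ∎

For a light island, let the *excess* $e_J$ be $o(S_J)$ plus the total $x$-value of the outer pairs of $J$. To *route* $J$ means to apply Lemma 4.1 with $S_J$. This leaves at most $e_J$ of the $w_J$ units belonging to $B_J$ unserved.

Call a move *local* if it splits into one part for each light island $J$, and that part carries $O(\ell e_J)$ units over distances $O(\ell L_J)$.

**Corollary 4.4.** *Routing any collection of light islands is $(O(\ell),O(\ell))$-cheap. Every local move is $(O(\ell),O(\ell^2))$-cheap.*

*Proof.* The first claim follows from Lemma 4.1 and (4.3d). If $L_J>t$, then $o(S_J)\le D_{S_J}(t)$, and all outer pairs of $J$ have span more than $t$. So $\sum_{J:L_J>t}e_J\le O(\ell)N(t)$, which gives the second claim. ∎

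### 4.3 Local Solutions for Pools

Each group $G$ will have a *pool* of facilities. A facility $i$ in the pool has an opening $y'_i\in[0,1]$ and a load $\alpha_i\le u_iy'_i$, and this load is moved to the hub. In both of our algorithms, an island $J\in G$ contributes as follows.

- Every *far* facility $i\in U(J)\setminus B_J$ joins the pool, with $y'_i=y_i$ and $\alpha_i=x(\{i\})$. All facilities of a heavy island are far.
- If $J$ is light, some facilities of $B_J$ may also join, with total load at most $\ell e_J$.

Let $Y_G$ be the total opening in the pool, and let $s_G=\lfloor(1+1/\ell)Y_G\rfloor+1$.

**Lemma 4.5.** *Moving the pool loads to the hubs is $(O(\ell),O(\ell^2))$-cheap. From the hubs, the load of each pool can be moved to at most $s_G$ of its facilities, within their capacities, so that this move is $(O(\ell),O(\ell^3))$-cheap over all pools together.*

*Proof.* Every pair $(i,j)$ of a far facility is outer. By (3.1c), (3.2c) and (3.3c), both $v(i)$ and $i$ are within $63\ell\rho_{ij}$ of the hub. For the other facilities, moving their loads to or from the hub is local. This proves the first claim. It also shows that the *reference move*, which sends $\alpha_i$ units from the hub to each $i$, is $(O(\ell),O(\ell^2))$-cheap.

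Fix a pool with total load $\Lambda>0$, and write $Y=Y_G$ and $s=s_G$. Number its facilities $1,2,\dots$ in non-decreasing order of distance from the hub. Let $X_g$ consist of the $s$ facilities of largest capacity among the first $g$, breaking ties by index, or of all $g$ if $g<s$. Since $s>Y$, the last of these sets has capacity at least $\Lambda$. Take the least $g$ with $u(X_g)\ge\Lambda$, and open $X_g$.

Let $\theta$ be the $s$-th largest capacity among the first $g-1$ facilities, or $0$ if there are fewer than $s$ of them. Then
$$\sum_{i<g}\alpha_i\le\sum_{i<g}u_iy'_i\le\sum_{i\in X_{g-1}}(u_i-\theta)+\theta Y=u(X_{g-1})-\theta(s-Y)<\Lambda-\theta(s-Y).$$
So $\Lambda':=\sum_{i\ge g}\alpha_i$ exceeds $\theta(s-Y)\ge\theta Y/\ell$.

Each facility in $X_g$ keeps its load $\alpha_i$, and the remaining load goes into the free capacity of $X_g$. A facility $i<g$ outside $X_g$ has $u_i\le\theta$. Thus the remaining load is at most $\Lambda'+\theta Y\le(\ell+1)\Lambda'$.

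For $g'\le g$, the new load on the facilities $i\ge g'$ is therefore at most $(\ell+2)\sum_{i\ge g'}\alpha_i$. For $g'>g$ it is zero. So beyond any distance we send at most $\ell+2$ times as much as the reference move does. ∎

## 5 Rounding Algorithm

Sections 5.1 and 5.2 prove (2.2a). We first open slightly too many facilities and mark the surplus, and then close one facility for each mark. Section 5.3 proves (2.2b), and Section 5.4 makes the assignments integral.

### 5.1 Opening an Initial Set of Facilities

We count *slots*. A slot is either an open facility or an empty placeholder with load zero. Each light island $J$ falls into one of three cases. The split between the first case and the other two plays the role of the split into concentrated and non-concentrated components in [17].

1. **$e_J\le w_J/\ell$.** Open $S_J$, pad it to $s_J$ slots, and route $J$. This serves at least $(1-1/\ell)w_J>0$ units. Spread the rest of the $w_J$ units over $S_J$ in proportion to the loads. Each load is then at most $u_i/(1-1/\ell)$.
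2. **$e_J>w_J/\ell$ and $J$ is loose.** Add every $i\in B_J$ to the pool, with opening $y_i$ and load $x(\{i\})$. The total added load is $w_J\le\ell e_J$.
3. **$e_J>w_J/\ell$ and $J$ is tight.** Open the $m_J+1$ largest facilities of $B_J$, padding to $m_J+1$ slots if needed. Their capacity is at least $\sum_{i\in B_J}u_iy_i\ge w_J$, so we move all $w_J\le\ell e_J$ units to them. If $s_J=m_J$, *mark* one of these slots.

For each group, open the facilities given by Lemma 4.5, pad them to $s_G$ slots, and mark $s_G-\lfloor Y_G\rfloor$ of these slots. The demand of a pool slot waits at the hub for now.

The *site* of a pool slot or a placeholder is the hub. The site of any other slot is its facility. Every move in this subsection is a routing, a local move, or a move of pool loads to the hubs.

**Lemma 5.1.** *The slots have the following properties.*

- *(5.1a) There are at most $k$ unmarked slots.*
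- *(5.1b) A group $G$ has at least $W(G)/2$ slots, of which at most $W(G)/\ell+4$ are marked.*

*Proof.* The weight $W(G)$ equals $Y_G$ plus the sum of $Y_J$ over the islands of $G$ in cases 1 and 3. A pool has $\lfloor Y_G\rfloor$ unmarked slots, a loose island in case 1 has $m_J$, and a tight island has $s_J$. By (4.3b), the total is at most $y(F)\le k$.

In case 1 the set $S_J$ is non-empty, so $s_J\ge\max\{1,m_J\}\ge Y_J/2$. In case 3 there are more than $Y_J$ slots, and a pool has more than $Y_G$. A pool has at most $Y_G/\ell+2$ marks, and (4.3c) bounds the other marks. ∎

### 5.2 Closing the Surplus Facilities

This step adapts the removal procedure of [17]. Let $P$ be a parent group, so that $W(P)\ge\ell$. By (5.1b), it has at least $W(P)/2-5W(P)/\ell\ge W(P)/4$ unmarked slots. By (3.3a), (3.3b) and (5.1b), the groups with parent $P$ have at most $12W(P)/\ell$ marks in total.

We can therefore give each marked slot $\ell/48$ unmarked slots of its parent group, using no slot twice. The marked slot and these helpers form a *team*. In every team, we delete a slot of least load and divide its demand equally among the other slots of the team.

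**Lemma 5.2.** *After this step, at most $k$ facilities are open, and each load has grown by a factor of at most $1+48/\ell$. The move between the sites is local.*

*Proof.* We delete one slot per mark, so (5.1a) bounds the number of facilities. A surviving slot receives a $48/\ell$ fraction of a load that is no larger than its own. In particular, placeholders receive nothing.

A team moves at most the load of its marked slot. If that slot comes from an island $J$ in case 3, the load is at most $\ell e_J$. By (3.3c) and (3.3d), all sites of the team are within $126\ell L_J$ of the hub.

Now consider the teams whose marked slots are in the pool of a group $G$, and let $\lambda=\min_{J\in G}L_J$. All their sites are within $126\ell\lambda$ of the hub. If $\lambda=0$, nothing travels. Otherwise all islands of $G$ are light. These teams together move at most the load of the pool, which is at most $\sum_{J\in G}(\ell+1)e_J$. Since $\lambda\le L_J$ for all $J\in G$, this move is local. ∎

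Finally, we move the demand of each pool slot from the hub to its facility. These loads have at most doubled, so the move is $(O(\ell),O(\ell^3))$-cheap by Lemma 4.5.

We have made a constant number of moves, each $(O(\ell),O(\ell^3))$-cheap. Every load is at most $u_i(1+48/\ell)/(1-1/\ell)\le(1+50/\ell)u_i$. This proves (2.2a).

### 5.3 Keeping the Capacities Exact

To prove (2.2b), we start again after the first move, with the same configurations $S_J$. For a light island $J$, define
$$\theta=\ell e_J/Y_J,\qquad X=\{i\in B_J:u_i\ge\theta\},\qquad Z=B_J\setminus X.$$

**Some $i\in X$ is not in $S_J$.** Open $S_J$ and route $J$. Add $i$ to the pool with opening $Y_J/\ell<1$, and let its load be the unserved part of the $w_J$ units. This load is at most $e_J\le u_iY_J/\ell$. By (4.3a), the number of open facilities plus the added opening is at most $(1+2/\ell)Y_J$.

**$X\subseteq S_J$.** Open $X$, and send the demand of every pair $(i,j)$ with $i\in X$ to $i$. Over all islands, this is $(3,3)$-cheap by (3.1c). The free capacity of $X$ is then at least $\theta(|X|-y(X))$, while $x(Z)\le\theta y(Z)\le\ell e_J$.

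Take the largest $\gamma\in[0,1]$ with $\gamma y(Z)\le|X|-y(X)$. A $\gamma$ fraction of the demand of $Z$ fits into the free capacity of $X$, and moving it there is local. Add each $i\in Z$ to the pool with opening $(1-\gamma)y_i$ and load $(1-\gamma)x(\{i\})$. The number of open facilities plus the added opening is $|X|$ if $\gamma=1$, and $Y_J$ otherwise. Both are at most $(1+1/\ell)Y_J$.

Now apply Lemma 4.5 to all pools. No capacity is exceeded, and the assignment is $(O(\ell),O(\ell^3))$-cheap. By (3.3a), the number of open facilities is at most
$$(1+1/\ell)(1+2/\ell)k+2k/\ell\le(1+6/\ell)k.$$
This completes the proof of Theorem 2.2.

### 5.4 Obtaining Integral Assignments

We apply Theorem 2.2 to every vector listed by Lemma 2.1, round as described below, and return the best solution found. It suffices to analyze the vector $p$ that corresponds to an optimum solution. Let $a=O(\ell)$ and $b=O(\ell^3)$, both at least 1, be the parameters from Theorem 2.2.

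*Proof of Theorem 1.1.* Apply Lemma 2.3 to the assignment (2.2a). Each client is a block, whose elements are its pairs $(i,j)$ in the support. Each facility has a row with entry 1 on its pairs. Each $g\ge1$ has a row with entry $1/\ell$ on the pairs with $d(i,j)/a\in(t_g,t_{g-1}]$. Thus $\Delta=1+1/\ell$.

The load of facility $i$ becomes an integer that is at most $(1+50/\ell)u_i+1+1/\ell<(1+\epsilon)u_i+1$. It is therefore at most $\lceil(1+\epsilon)u_i\rceil$.

No pair in the support has $d(i,j)>at_0$, and each interval gains at most $\ell+1\le\ell2^g$ clients. By Lemma 2.4, for every $t$, at most $\hat bN(t)$ clients are assigned farther than $at$, where $\hat b=\lceil2b+4\ell\rceil$.

Let $\hat c$ be the resulting cost vector, sorted in non-increasing order. For $t=p_{\lceil j/\hat b\rceil}$ we have $\hat bN(t)<j$, and so
$$\hat c_j\le a\,p_{\lceil j/\hat b\rceil}\qquad\text{for every }j.$$
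By (1) and Lemma 2.1, $f(\hat c)\le a\hat bf(p)\le5a\hat b\cdot\mathrm{opt}=O(\ell^4)\,\mathrm{opt}$. For the $q$-norm, the same display gives $\|\hat c\|_q\le a\hat b^{1/q}\|p\|_q=O(\ell^{1+3/q})\,\mathrm{opt}$. ∎

*Proof of Theorem 1.2.* The assignment (2.2b) uses at most $(1+\epsilon)k$ facilities and lies in an integral transportation polytope. In polynomial time, write it as a convex combination of integral assignments that respect the capacities. The cost vector $\hat c$ of a random member satisfies $\mathbb E|\{j:\hat c_j>at\}|\le bN(t)$ for all $t$.

For finite $q$, integrating against $qt^{q-1}$ gives $\mathbb E\|\hat c\|_q^q\le a^qb\|p\|_q^q$. For $q=\infty$, taking $t=p_1$ shows that $\|\hat c\|_\infty\le ap_1$ always.

An ordered norm can be written as $f(c)=\int_0^\infty\Phi(|\{j:c_j>t\}|)\,dt$. Here $\Phi$ interpolates the partial sums of the weights linearly and is constant beyond $n$. It is concave and non-decreasing, with $\Phi(0)=0$. By Jensen's inequality,
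$$\mathbb Ef(\hat c)\le a\int_0^\infty\Phi(bN(t))\,dt\le ab\,f(p).$$
In each case, the best member of the convex combination has the claimed ratio by Lemma 2.1. ∎
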